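# The Lorentz-invariant viscous Riemann problem: uniqueness for every viscosity, general pressure laws, vacuum, and the sharp inviscid rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** LeFloch and Pascual-de-Zulueta constructed self-similar viscous Riemann profiles for the relativistic Euler equations, assuming small viscosity, genuine nonlinearity, and a sound speed bounded away from 0 and 1. We remove these three assumptions and prove that the profile is unique among bounded self-similar weak solutions. The profiles converge to an explicit Euler solution, which may contain composite waves or vacuum. Without vacuum the $L^1$ error is $O(\sqrt\varepsilon)$, and this rate is optimal in our class of pressure laws.

## 1. Introduction

### The problem

Let $\mu$ be the energy density, $p(\mu)$ the pressure, $h=\mu+p$, and $\theta$ the rapidity. Put $U=(\cosh\theta,\sinh\theta)$, $N=(\sinh\theta,\cosh\theta)$, and $T^{\alpha\beta}=hU^\alpha U^\beta+pg^{\alpha\beta}$, with $g=\operatorname{diag}(-1,1)$. The model of [LP] is
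$$\partial_\alpha T^{\alpha\beta}=\varepsilon\,\partial_\alpha(\tau_+\partial^\alpha U^\beta),\qquad \tau_+=\sqrt{\max(t^2-x^2,0)}.\tag{1}$$
Inside the light cone, self-similar solutions depend on $\zeta=\operatorname{artanh}(x/t)$. Throughout, we write
$$r=\zeta-\theta,\quad C=\cosh r,\quad S=\sinh r,\quad v=\tanh r,\quad s=1/C,\quad q=\theta'.$$
Equation (1) becomes
$$P'=-\mu C\,U+pS\,N,\qquad P:=-\mu S\,U+pC\,N-\varepsilon U'.\tag{2}$$
A **profile** is a bounded measurable pair $(\mu,\theta)$, with $\mu\ge0$, that solves (2) in distributions and tends to the Riemann data $(\mu_\pm,\theta_\pm)$ as $\zeta\to\pm\infty$. We assume $\mu_\pm>0$ and set $D=\theta_+-\theta_-$.

Equation (2) is invariant under boosts, which shift $\zeta$ and $\theta$ equally, and under the reflection $(\zeta,\theta)\mapsto(-\zeta,-\theta)$.

### Previous results

Reintjes and Chaddha [RC] introduced the wave-operator viscosity and studied its travelling waves. The best result I know for (2) is the main theorem of [LP]. It assumes $p\in C^3$, $p(0)=0$, and
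$$0<b_-\le p'\le b_+<1,\qquad \mathcal G:=hp''+2p'(1-p')>0.$$
For $\varepsilon$ below a data-dependent threshold, it constructs profiles with a *regular junction*, meaning $q=0$ where $\theta=\zeta$. It gives uniform BV bounds and $L^1$ convergence to the classical Riemann solution. No rate is obtained, and uniqueness is shown only locally near constant states.

Self-similar viscosity goes back to Dafermos [D], Kalashnikov and Tupciev. For non-relativistic gas dynamics, large data were treated by Kim [K], and uniqueness and vacuum by Andreianov [A1, A2]. See [S] for uniqueness in the scalar case.

I use the decomposition into half-profiles from [LP]. I also follow Andreianov's strategy of combining monotonicity of half-profiles with a convex-hull formula for the limit. The main new ingredient is a family of invariant cones for the linearized relativistic equations (Section 3).

### Results

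We assume only
$$p\in C[0,\infty)\cap C^2(0,\infty),\qquad p(0)=0,\qquad p(\infty)=\infty,\qquad 0<p'<1\ \text{ on }(0,\infty).\tag{H}$$
This includes non-convex laws. It also includes the polytropic gases $p=\kappa n^\gamma$, $\mu=n+p/(\gamma-1)$, $1<\gamma\le2$, which [LP] excludes.

**Theorem A.** *Assume (H). For all Riemann data and every $\varepsilon>0$ there is exactly one profile. It satisfies $\mu\in C^0$ and $\theta\in C^1$, approaches the data superexponentially, and extends by constants to a weak solution of (1).*

*There is exactly one point $\zeta_*$ with $\theta(\zeta_*)=\zeta_*$. Moreover, there is a threshold $D_\varepsilon=D_\varepsilon(\mu_-,\mu_+)\in(0,\infty)$ such that:*

1. *If $D<D_\varepsilon$, then $\mu>0$ and $q(\zeta_*)=0$. If also $hp'>\varepsilon$ at $\zeta_*$, then $\mu\in C^1$ and $\theta\in C^2$.*
2. *If $D=D_\varepsilon$, then $\mu$ vanishes exactly at $\zeta_*$.*
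3. *If $D>D_\varepsilon$, then $\mu>0$ and $q(\zeta_*)=h(\mu(\zeta_*))/\varepsilon\in(0,1)$.*

Thus the profiles of [LP] are unique. Case 3 shows that regular junctions cannot cover all data at any fixed viscosity, even for an isothermal gas.

To describe the limit, put $\xi(\mu)=\mu-p(\mu)$ and define $f$ by $f(\xi(\mu))=\mu p(\mu)$. Then $f'>0$ and $f''=\mathcal G/(1-p')^3$.

Fix $m>0$ and $a\ge0$ with $a\neq m$, and let $I$ be the interval of positive densities between $a$ and $m$. Between $\xi(a)$ and $\xi(m)$, let $\hat f$ be the convex envelope of $f$ if $a<m$, and its concave envelope if $a>m$. On $I$ set
$$\begin{gathered}\hat B=\hat f'(\xi),\qquad \hat\pi=\frac{\hat Bp+\hat f(\xi)}{\mu+\hat B},\qquad \tanh\hat r=\sqrt{\frac{\hat B-\hat\pi}{\hat B+\mu}},\\ \hat\theta=\int_m^\mu\frac{\tanh\hat r}{\mu+\hat\pi}\,d\mu,\qquad \hat\zeta=\hat\theta+\hat r.\end{gathered}\tag{3}$$
The function $\hat\zeta$ is nondecreasing as $\mu$ goes from $a$ to $m$. Its generalized inverse $\mu(\zeta)$, together with $\theta=\hat\theta(\mu)$, is the **fan** $(a,m)$. Put
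$$\mathcal A_m(a)=-\hat\theta(a),\qquad \mathcal A_m(m)=0,\qquad D_{\rm vac}=\mathcal A_{\mu_-}(0)+\mathcal A_{\mu_+}(0)\in(0,\infty].$$

If $D<D_{\rm vac}$, let $a^0>0$ be the unique solution of $\mathcal A_{\mu_-}(a^0)+\mathcal A_{\mu_+}(a^0)=D$. Otherwise let $a^0=0$. Let $(\mu^0,\theta^0)$ consist of the reflected fan $(a^0,\mu_-)$ boosted by $\theta_-$, followed by the fan $(a^0,\mu_+)$ boosted by $\theta_+$. Lemmas 7 and 10 justify this construction. Lemma 7 also shows that $D_{\rm vac}=\infty$ under the hypotheses of [LP].

**Theorem B.** *Assume (H) and fix the data.*

1. *For $0<\varepsilon\le1$, the sup norms and total variations of $\mu^\varepsilon$ and $\theta^\varepsilon$, and the integral $\varepsilon\int q^2\,d\zeta$, are uniformly bounded.*
2. *As $\varepsilon\to0$, we have $\mu^\varepsilon-\mu^0\to0$ in $L^1(\mathbb R)$ and $\theta^\varepsilon-\theta^0\to0$ in $L^1(\{\mu^0>0\})$. The limit is a weak Euler solution with the given Riemann data.*
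3. *If $D<D_{\rm vac}$, then for small $\varepsilon$ the junction is regular, $\mu^\varepsilon$ is uniformly positive, and*
$$\|\mu^\varepsilon-\mu^0\|_{L^1(\mathbb R)}+\|\theta^\varepsilon-\theta^0\|_{L^1(\mathbb R)}\le K\sqrt\varepsilon.$$
*For some pressure laws and data there is a matching lower bound.*
4. *All jumps of the limit satisfy Liu's condition. Away from vacuum, the limit satisfies every $C^2$ convex entropy inequality.*

Subscripts $\mu,\theta,r,y,\rho$ denote derivatives along a solution. The letter $K$ denotes constants that may change from line to line.

## 2. Half-profiles

For a profile, (2) shows that $P$ and $U$ are locally Lipschitz. Define the continuous *effective pressure* $\pi=\langle P,N\rangle/C$, and put $w=\mu+\pi$. Where $r\ne0$, the density $\mu=\langle P,U\rangle/S$ is continuous, and (2) is the classical system
$$\mu'=\frac{qw}{v},\qquad \pi'=qv(w+\varepsilon s),\qquad r'=1-q,\qquad \varepsilon sq=p(\mu)-\pi.\tag{4}$$
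This system is locally Lipschitz for $\mu\ge0$ and $r\ne0$. So on an interval where $r\neq0$, either the state is constant or $q$ never vanishes. In the second case $\mu>0$, since at a zero we would have $\mu'=-\varepsilon q^2/S\ne0$.

Put $J=w/v$ and $B=\mu S^2+\pi C^2$, so that $\mu+B=wC^2$. Differentiation gives
$$\begin{aligned}\varepsilon q'&=q\,(p'wC/v-hS), & w'&=q\,\big(w(v+1/v)+\varepsilon vs\big),\\ J'&=J(2q-s^2)/v+\varepsilon sq,\qquad & B'&=SC(w+h).\end{aligned}\tag{5}$$
Suppose $r>0$. If $q<0$, then $w>h$. If $q>0$, then $w<h$ and
$$w'>0\ \text{ where }w\ge0,\qquad q'<0\ \text{ where }w\le0.\tag{6}$$

Fix $m>0$. A **tail** is a maximal solution of (4) in $\{r>0,\ \mu>0\}$, defined on an interval $(\zeta_*,\infty)$, with $(\mu,\theta)\to(m,0)$ at $+\infty$. Its increment is $\alpha=\int q\,d\zeta\in[-\infty,\infty]$. A **half-profile** is a tail with finite increment.

**Lemma 1.** *If $|\alpha|\le L$ and $\varepsilon\le\bar\varepsilon$, then $\zeta_*$ is finite, $r(\zeta_*+)=0$, $\mu+|\pi|\le K$, and*
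$$|q|\le K\exp\big(-\kappa(e^\zeta-e^{\zeta_1})/\varepsilon\big)\qquad(\zeta\ge\zeta_1).\tag{7}$$
*Here $K$, $\kappa>0$ and $\zeta_1$ depend only on $p,m,L,\bar\varepsilon$. Every tail satisfies (7) with some constants.*

*Proof.* By (5),
$$(\log|q|)'=-\frac{hC}{\varepsilon}\Big(v-\frac{p'}v\Big)-\frac{p'}{v}q.$$
Suppose that on a half-line $|\theta|\le L$ and $\mu$ stays in a compact subset of $(0,\infty)$. For large $\zeta_1$, the first term is at most $-\kappa e^\zeta/\varepsilon$ on $[\zeta_1-1,\infty)$, and the second has $L^1$ norm at most $2L$ there. Also $|q|\le L$ somewhere in $[\zeta_1-1,\zeta_1]$. This gives (7). In particular $\pi\to p(m)$ on every tail. It remains to bound the state uniformly. Let $y=|\theta|$.

If $q<0$, then $(vw)_y=s^2w/q+2v^2w+\varepsilon v^2s\le2(vw+\varepsilon)$, and $\pi_y\le vw+\varepsilon$. Hence
$$p(m)<p(\mu)<\pi\le p(m)+(h(m)+\varepsilon)e^{2y}.\tag{8}$$

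If $q>0$, then $w\le h(m)$ by (6). Also $w>-\varepsilon$, because $w'<0$ wherever $w\le-\varepsilon$. Thus $|\pi_y|\le h(m)+\varepsilon$, which bounds $\pi$ and $\mu=w-\pi$. Moreover $\mu_y\ge-2\mu/v$, which bounds $\mu$ from below on any half-line where $r$ is bounded from below.

Finally $\zeta>\theta\ge-L$, so $\zeta_*$ is finite and $r$ has a limit there. The bounds just proved and maximality force this limit to be zero. ∎

**Lemma 2.** *On a half-profile, $(\mu,\pi,q)$ has a limit $(\mu_*,\pi_*,q_*)$ at $\zeta_*$. If $\pi_*\ge0$, then $p(\mu_*)=\pi_*$ and $q_*=0$. If $\pi_*<0$, then $\mu_*=-\pi_*$ and $q_*=h(\mu_*)/\varepsilon<1$.*

*Proof.* Near $\zeta_*$ the functions $\pi$ and $r$ are Lipschitz. So $\pi_*$ exists and $\int_{\zeta_*}d\zeta/v=\infty$. Put $\mu^\sharp(\pi)=p^{-1}(\pi)$ for $\pi\ge0$, and $\mu^\sharp(\pi)=-\pi$ for $\pi\le0$. The right side of
$$\varepsilon v\mu'=C(p(\mu)-\pi)(\mu+\pi)\tag{9}$$
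has the sign of $\mu-\mu^\sharp(\pi)$. As $\zeta\downarrow\zeta_*$, the density therefore enters and stays in every neighbourhood of $\mu^\sharp(\pi_*)$. This gives the stated limits, and $r>0$ gives $q_*\le1$.

Suppose $q_*=1$. Then $2q-s^2>0$ near $\zeta_*$, so backward integration of the equation for $J$ shows that $J$ is bounded. Thus $w=O(r)$. Since $\mu-\mu_*=w-(\pi-\pi_*)$, we get
$$|r'|+|\pi'|\le K(r+|\pi-\pi_*|).$$
Gronwall's lemma gives $r\equiv0$ near $\zeta_*$, a contradiction. ∎

**Lemma 3.** *Profiles correspond exactly to pairs of half-profiles, with $m=\mu_-$ and $m=\mu_+$, that have the same $\pi_*$ and whose increments add up to $D$.*

*Proof.* For a profile, the zero set of $r$ is compact and nonempty. Up to symmetries, the two unbounded components of its complement carry half-profiles.

Suppose there is a bounded component. By reflection we may take $r>0$ on it. By Rolle's theorem $q=1$ somewhere, so $q>0$ throughout. If $w\ge0$ at some point, then afterwards $w>0$ and $(\log w)'\ge q/v=1/v-(\log S)'$. This makes $w$ unbounded, which is impossible. Otherwise $r''=-q'>0$ by (6), which is also impossible.

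So the zero set is an interval. Suppose it has positive length. On it $q=1$ and $P=\pi N$, so (2) gives $\pi=-\mu$ and then $h(-\pi)=\varepsilon$. At its right endpoint this contradicts Lemma 2. Thus $r$ has a single zero, and continuity of $\pi$ and $\theta$ gives the matching conditions.

Conversely, under these conditions the reflected and boosted halves glue with $\theta$ and $P$ continuous. They therefore solve (2). ∎

From here through Section 4, $\varepsilon$ is fixed. A dot denotes a *variation*, that is, a solution of the linearized equations.

**Lemma 4.** *The tails form a $C^1$ family indexed by $c\in\mathbb R$, with $\operatorname{sgn}q=\operatorname{sgn}c$. For $c\ne0$, at fixed large $r$, the derivatives $\partial_c\mu$ and $\partial_c\theta$ are negative, and they tend to zero as $r\to\infty$. Any variation $(\dot\mu,\dot q)$ at fixed $r$ with $\dot\mu\to0$ is a multiple of $\partial_c(\mu,q)$.*

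*Proof.* For large $r$ the equations read $\mu_r=qF$, $q_r=qG$ and $\theta_r=q/(1-q)$, where
$$F=\frac{hC-\varepsilon q}{(1-q)S},\qquad G=\frac1\varepsilon\Big(p'CF-\frac{hS}{1-q}\Big).$$
Near $(\mu,q)=(m,0)$, the functions $F$ and $e^{-r}G$ are $C^1$ in $(\mu,q)$, uniformly in $r\ge1$. Put $G_0(r)=G(m,0,r)$ and $H(r)=\exp\int_1^rG_0$. The function $H$ decays superexponentially. By (7), every tail satisfies, for a unique $c$,
$$q=cH\exp\Big(-\int_r^\infty(G-G_0)\Big),\qquad \mu=m-\int_r^\infty qF.\tag{10}$$
For bounded $c$ and large $R$, the right side is a $C^1$ contraction of the unit ball for the norm $\sup_{r\ge R}(e^{2r}|\mu-m|+e^{3r}|q|)$. Every tail lies in this ball once $R$ is large. This gives the family.

Differentiating (10) gives $\partial_cq/q\to1/c$. So $\partial_c\mu_r$ and $\partial_c\theta_r$ are positive for large $r$, and integration from infinity gives the signs.

Finally let $\dot\mu\to0$, and put $u=\dot q/q$. Then $u_r=G_\mu\dot\mu+qG_qu$, so $u=O(e^r)$. Hence $\dot q$ and $\dot\mu$ decay superexponentially, and $u$ has a limit $u_\infty$. The variation then solves the linearization of (10) with $\dot c=cu_\infty$, and that equation has a unique solution. ∎

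**Lemma 5.** *The set $\mathcal I$ of parameters of half-profiles is open, and $\alpha$ and $\pi_*$ are continuous on it. Each set $\{c:|\alpha|\le L\}$ is compact.*

*Proof.* Fix $c_0\in\mathcal I$ and consider the box
$$|\mu-\mu_*|\le\delta,\qquad|\pi-\pi_*|\le\delta',\qquad 0<r\le\delta'.$$
Choose $\delta$, and then $\delta'$, so that $|q|\le q_0<1$ and $|\mu^\sharp(\pi)-\mu_*|<\delta$ in the box. By (9), backward solutions cannot leave through the $\mu$-faces. In the box, $r$ decreases backward at rate at least $1-q_0$, while $\pi'$ and $\theta'$ are bounded.

A backward solution starting close to $(\mu_*,\pi_*,0)$ therefore reaches $r=0$ inside the box, with arbitrarily small changes in $\pi$ and $\theta$. Continuous dependence now gives openness and continuity. It also shows that, near the junction, the half-profiles with $c$ close to $c_0$ are graphs over a common interval $0<r\le r_0$.

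The function $|\alpha|=\sup|\theta|$ is lower semicontinuous in $c$, so its sublevel sets are closed. They are bounded by (7) and (10). ∎

## 3. Monotonicity

**Proposition 6.** *On each component of $\mathcal I$, the increment $\alpha$ is strictly increasing and $\pi_*$ is strictly decreasing. For $c<0$, the slope $\theta_\mu$ at fixed $\mu$ increases with $|c|$.*

Call a linear system *cooperative* if its off-diagonal coefficients are positive. Such a system preserves positivity forward. It also has a solution that is positive on its whole open interval of definition. To obtain one, take a limit of normalized positive solutions started ever closer to the left endpoint.

Recall that changing the independent variable changes a variation by a multiple of the vector field.

### Compression: $c<0$

Use $\mu\in(m,\mu_*)$ as the independent variable. Put $Q=-q>0$ and $k=Q/(1+Q)$. Then (4) and (5) give
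$$r_\mu=-\frac1{kJ},\qquad \pi_\mu=v^2+\varepsilon ks_\mu,\qquad J_\mu=\frac{2+s^2/Q}{v}+\frac{\varepsilon s}J.\tag{11}$$
For a variation at fixed $\mu$, set
$$z=\dot r,\qquad\psi=\dot\pi-\varepsilon k\dot s,\qquad\chi=-\dot J.$$
Using $\dot s=-svz$ and $\varepsilon sQ=\pi-p$, we find
$$\Big(\frac w{SC}+\varepsilon ksv\Big)z=\psi+v\chi,\qquad \varepsilon s\dot Q=\psi-\varepsilon(Q-k)\dot s.$$
Since $Q>k$, both $z$ and $\dot Q$ are positive linear combinations of $\psi$ and $\chi$.

By (11), $\psi_\mu=2v\dot v+\varepsilon(\dot ks_\mu-k_\mu\dot s)$. Substitute the formula for $\dot Q$, together with $\varepsilon sQ_\mu=v^2-p'-\varepsilon(Q-k)s_\mu$. The terms containing $Q-k$ cancel, leaving
$$\psi_\mu=\frac{v^2}{wQ(1+Q)}\,\psi+v\Big[2s^2+\frac{v^2-p'}{(1+Q)^2}\Big]z.\tag{12}$$
The bracket is positive because $v^2-p'>-s^2$. The expression for $J_\mu$ in (11) decreases in $r$ and in $Q$, so
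$$\chi_\mu=a_1z+a_2\dot Q-\varepsilon sJ^{-2}\chi\qquad\text{with }a_1,a_2>0.$$
Thus the system for $(\psi,\chi)$ is cooperative. Take a positive solution on $(m,\mu_*)$.

We identify this solution. Linearizing the first equation in (11) and using $\dot Q>0$ gives $z_\mu\ge r_\mu\chi/J$. Hence $z_r\le\chi/J=O(e^{-r})z$, and $z$ is bounded as $r\to\infty$. The corresponding variation at fixed $r$ has density component $-z\mu_r$, which is positive and tends to zero. By Lemma 4 it is a positive multiple of $\partial_{|c|}$. We normalize it to equal $\partial_{|c|}$.

At fixed $r$, we then have $\partial_{|c|}\pi=\psi-zv^2\mu_r\ge\psi$. By (12), $\psi$ increases toward the junction. Integrating in $|c|$ and letting $r\to0$, Fatou's lemma shows that $\pi_*$, and hence $\mu_*$, increases strictly with $|c|$.

Since $\chi>0$, the slope $\theta_\mu=1/J$ also increases strictly with $|c|$. So does $|\alpha|=\int_m^{\mu_*}\theta_\mu\,d\mu$.

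### Expansion: $c>0$

Use $y=-\theta\in(0,\alpha)$ as the independent variable. Then
$$r_y=1-\frac1q,\quad \mu_y=-\frac wv,\quad -\pi_y-\varepsilon qs_y=vh,\quad \varepsilon sq_y=vh-\frac{p'w}v.$$
By (6), $w>0$ for small $y$, and $w$ changes sign at most once.

*The region $w>0$.* For a variation at fixed $y$, set
$$z=\dot r,\quad\sigma_0=-\dot\pi-\varepsilon q\dot s,\quad\sigma_1=\sigma_0+\dot\mu,\quad\sigma=\varepsilon s\dot q=(1-p')\sigma_0+p'\sigma_1.$$
We have
$$(\sigma_0)_y=h\dot v+v\dot h+\varepsilon(\dot qs_y-q_y\dot s),\qquad \dot w=\sigma_1-2\sigma_0+(h-w)vz.$$
Substitution gives
$$\begin{aligned}z_y&=\sigma/(\varepsilon sq^2),\\(\sigma_0)_y&=(h-p'w)z+v(\sigma_1-2\sigma_0)+v\sigma/q,\\(\sigma_1)_y&=w(v^{-2}-p')z+(2\sigma_0-\sigma_1)/(SC)+v\sigma/q.\end{aligned}\tag{13}$$
This system is cooperative, since $0<w<h$. Take a positive solution.

As $y\downarrow0$, the function $z$ is bounded. The functions $e^{2y}\sigma_i$ are increasing near $y=0$, so each $\sigma_i$ has a finite limit. Both limits vanish by the first equation, because $\int_0dy/(sq^2)=\int^\infty d\zeta/(sq)=\infty$.

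Where $q<1$, put $\nu=q/(1-q)$, $X=\mu-\pi$ and $Y=-\pi$. The corresponding variation *at fixed $r$* is
$$\dot y=\nu z,\qquad\dot Y=\sigma_0+\nu z\,vh,\qquad\dot X=\sigma_1+\nu z\,(vh-w/v).\tag{14}$$
These quantities tend to zero as $r\to\infty$, and $\dot\theta=-\dot y<0$. By Lemma 4, we may normalize the variation to equal $\partial_c$.

*The region $w\le0$, if present.* Here $q<q_*<1$, by (6) and Lemma 2. With $\rho=-r$ as the independent variable,
$$y_\rho=\nu,\qquad Y_\rho=\nu v\,(w+\varepsilon s),\qquad X_\rho=\nu\Big(\varepsilon vs-\frac w{SC}\Big),\qquad w=X-2Y.$$
Both parentheses are positive, since $w\le 0$ and $w+\varepsilon s=h+\varepsilon s(1-q)$. Also $\nu$ increases in $X$ and in $Y$, since $\varepsilon sq=p(X-Y)+Y$. So the linearized system for $(\dot X,\dot Y)$ is cooperative.

By (14), $\dot X$, $\dot Y$ and $\dot y$ are positive at $w=0$. They therefore stay positive, with $\dot y_\rho>0$ and $\dot Y_\rho\ge-2\nu\dot Y$.

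*Conclusion.* Near the junction, $\partial_cY$ and $\partial_cy$ at fixed $r$ are positive. Moreover $\liminf_{r\to0}\partial_cY>0$. If $w$ changes sign, this follows from the last inequality. Otherwise it follows from (14) and $(\sigma_0)_y\ge-2\sigma_0$. By Fatou's lemma, $\pi_*$ is strictly decreasing and $\alpha$ is nondecreasing.

Suppose $\alpha$ is constant on $[c_1,c_2]$. If $w$ changes sign for one of these parameters, it does so on a subinterval. There $\liminf_{r\to0}\partial_cy>0$, so $\alpha$ is strictly increasing, a contradiction. Otherwise (13) applies throughout, and
$$r(y;c_2)-r(y;c_1)=\int_{c_1}^{c_2}z\,dc$$
is positive and increasing in $y$. But it tends to zero as $y\to\alpha$, again a contradiction. This proves Proposition 6. ∎

## 4. Proof of Theorem A

By Lemma 5, $|\alpha|\to\infty$ at both ends of each component of $\mathcal I$. By Proposition 6, each component therefore contains a zero of $\alpha$. The only zero is $c=0$, so $\mathcal I$ is connected.

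Hence there is exactly one half-profile for each $\alpha\in\mathbb R$, and $\pi_*=\Pi_m(\alpha)$ is a continuous, strictly decreasing function.

If $\pi_*>0$, then $w>0$ throughout. So $\pi$ is monotone and positive, and $0<\theta_\mu=v/w\le1/\mu$. Therefore
$$|\alpha|\le|\log(\mu_*/m)|\qquad\text{when }\pi_*>0.\tag{15}$$
In particular $\Pi_m(\alpha)\to\infty$ as $\alpha\to-\infty$. The function $\Pi_{\mu_-}(\alpha)-\Pi_{\mu_+}(D-\alpha)$ thus decreases strictly from $+\infty$ to $-\infty$. By Lemma 3 there is exactly one profile.

Lemma 2 shows that $\mu$ and $q$ are continuous, and (7) gives the decay. The viscous flux in (1) is $O(e^{|\zeta|}|q|)$, so it vanishes at the light rays. The extension by constants therefore solves (1).

Next we show that $\Pi_m$ has a zero. It suffices to bound $\alpha$ when $q>0$ and $\pi_*>0$. Let $\mu_1=\xi(m)/2$. The part of the half-profile with $\mu\ge\mu_1$ contributes at most $\log(m/\mu_1)$. If $\mu_*<\mu_1$, then $\pi_\mu\ge v^2$ gives
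$$\int_{\mu_1}^ms^2\,d\mu\ge m-\mu_1-p(m)=\mu_1.$$
So $wC^2\le K:=2m^2/\mu_1$ somewhere in $[\mu_1,m]$. Since $wC^2=\mu+B$ is increasing, the same bound holds for $\mu\le\mu_1$. There (5) gives
$$w_\theta\ge w/v+\varepsilon vs\ge2\sqrt{\varepsilon ws}\ge2\sqrt\varepsilon\,K^{-1/4}w^{3/4}.$$
As $w^{-3/4}$ is integrable on $(0,h(m))$, this bounds $\alpha$.

Put $D_\varepsilon=\Pi_{\mu_-}^{-1}(0)+\Pi_{\mu_+}^{-1}(0)>0$. The common value $\pi_*$ has the sign of $D_\varepsilon-D$, and Lemma 2 gives the three cases.

Finally, if $\pi_*>0$, then (5) gives $(\log|q|)'=(\beta+o(1))/(\zeta-\zeta_*)$ on a nonconstant half, where $\beta=h(\mu_*)p'(\mu_*)/\varepsilon$. If $\beta>1$, it follows that $\mu'$ and $q'$ tend to zero at the junction. ∎

## 5. The inviscid limit

In this section $\varepsilon\le1$, and constants are independent of $\varepsilon$.

**Lemma 7.** *In (3), $0<\hat r<\infty$ and $\hat\pi_\mu=\tanh^2\hat r$. The function $\hat\zeta$ is continuous and nondecreasing from $a$ to $m$, and it is constant exactly on the intervals where $\hat f$ is affine. Moreover:*

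- *$\hat B$ is uniformly bounded when $a$ is bounded.*
- *$\hat r$ and $1/\hat r$ are uniformly bounded when $a$ lies in a compact subset of $(0,\infty)$.*
- *If $\mathcal A_m(0)<\infty$, then $\hat r(0+)=0$ for $a=0$, and $\liminf_{\mu\to0}p'=0$.*

*Proof.* The slope $\hat B$ is continuous, positive, and nondecreasing from $a$ to $m$. Its value at $m$ is bounded by the slopes of chords ending at $\xi(m)$, which gives the first bound.

The measure $d\hat B$ is supported on the contact set $\{\hat f=f\}$, where $\hat\pi=p$. Differentiating $(\mu+\hat B)\hat\pi=\hat Bp+\hat f$ therefore gives
$$\hat\pi_\mu=\frac{\hat B-\hat\pi}{\hat B+\mu}=1-\frac{\mu+\hat\pi}{\mu+\hat B}<1,\qquad\hat\pi(m)=p(m).\tag{16}$$
At interior contact points this equals $p'$. On a non-contact interval it equals $\text{const}/(\mu+\hat B)^2$, and by Rolle's theorem it agrees with $p'$ somewhere. This proves positivity and the bounds on $\hat r$.

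Differentiating $\hat B=\mu\sinh^2\hat r+\hat\pi\cosh^2\hat r$ gives $d\hat B=(\mu+\hat\pi)\sinh(2\hat r)\,d\hat\zeta$. This proves the claims about $\hat\zeta$.

Let $a=0$ and $\mathcal A_m(0)<\infty$. Then $\hat r=\hat\zeta-\hat\theta$ has a limit at $0$. The limit is zero because $\hat\theta_\mu\ge\tanh\hat r/(2\mu)$ is integrable. Hence $\hat B\to0$, so contact points accumulate at $0$. At those points $p'=\tanh^2\hat r\to0$. ∎

Since $\hat r>0$, the two fans in $(\mu^0,\theta^0)$ do not overlap. The next estimate compares a half-profile with a fan, without any convexity assumption.

**Lemma 8.** *Consider a nonconstant half-profile with $|\alpha|\le L$. Write $\{w>0\}=(\zeta_0,\infty)$ and $a=\mu(\zeta_0)$, and let $\hat B$ belong to the fan $(a,m)$. Then*
$$\int_{\zeta_0}^\infty(B-\hat B)^2\,|d\xi|\le K(p,m,L)\,\varepsilon.$$

*Proof.* Lemma 1 gives $|B|\le KC^2$ and
$$\int C^3\,|d\theta|\le K.\tag{17}$$
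Define
$$g=(\mu+B)\pi-Bp-\hat f(\xi)=(f-\hat f)(\xi)-\varepsilon qwC.$$
Differentiating the first expression by means of (4) and (5) gives
$$dg=(B-\hat B)\,d\xi-\varepsilon Sh\,d\theta.\tag{18}$$
At $\zeta_0$ we have $g=0$, because $qw=0$ there; if $\zeta_0=\zeta_*$, this is Lemma 2. At infinity $g$ decays superexponentially. Integration by parts yields
$$\int(B-\hat B)^2\,d\xi=-\int g\,dB+\int g\,d\hat B+\varepsilon\int(B-\hat B)Sh\,d\theta.$$

Multiply by $\varsigma=\operatorname{sgn}q$, which is the sign of $d\xi$. Both $dB$ and $d\hat B$ are nonnegative as $\zeta$ increases. The definition of the envelope gives $-\varsigma g\le\varepsilon|q|wC$, with equality on the support of $d\hat B$. So the middle term contributes a nonpositive amount, and
$$\int(B-\hat B)^2|d\xi|\le\varepsilon\int\big(wSC^2(w+h)+|B-\hat B|Sh\big)|d\theta|\le K\varepsilon.\qquad∎$$

**Lemma 9.** *Let a fan be defined on a compact interval $I_0\subset(0,\infty)$ with endpoint $m$. Let $(B,\pi,\theta,\zeta)$, as functions of $\mu\in I_0$, come from a half-profile, or from a second fan, in which case we set $\varepsilon=0$. If $w\ge w_0>0$ on $I_0$, then*
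$$\|\theta_\mu-\hat\theta_\mu\|_{L^1(I_0)}+\|\zeta-\hat\zeta\|_{L^1(I_0)}\le K\big(\|B-\hat B\|_{L^1(I_0)}+\varepsilon\big).$$
*The constant depends only on $w_0$ and on positive upper and lower bounds for $\mu$ and $\hat r$ on $I_0$.*

*Proof.* By (4), $\pi_\mu=1-w/(\mu+B)+O(\varepsilon)$, and $\mu+B\ge w_0$. Comparison with (16) and Gronwall's lemma bound $\|\pi-\hat\pi\|_\infty$ by the right side of the claim. Since $C^2=(\mu+B)/w$,
$$|r-\hat r|\le\frac{|S^2-\sinh^2\hat r|}{\sinh\hat r}\le K\big(|B-\hat B|+|\pi-\hat\pi|\big).$$
Now use $\theta_\mu=v/w$, $\theta(m)=0$ and $\zeta=\theta+r$. ∎

Let $a$ lie in a compact subset of $(0,\infty)$, and take the half-profile with $\pi_*=p(a)$. By (15) and Lemmas 8 and 9,
$$|\alpha-\mathcal A_m(a)|+\|\theta_\mu-\hat\theta_\mu\|_{L^1(I)}+\|\zeta-\hat\zeta\|_{L^1(I)}\le K\sqrt\varepsilon.\tag{19}$$

**Lemma 10.** *The map $\mathcal A_m$ is a decreasing, locally bi-Lipschitz bijection from $(0,\infty)$ onto $(-\infty,\mathcal A_m(0))$. The fan $(a,m)$ is locally Lipschitz in $a>0$, with values in $L^1_{\rm loc}(d\zeta)$.*

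*Proof.* Let $b$ lie between $a$ and $m$, and compare the fans $(a,m)$ and $(b,m)$ on the smaller interval. The function $|\hat f_a-\hat f_b|$ vanishes at $\xi(m)$. It is convex wherever it is positive, since $\hat f_a$ is affine there. It therefore increases away from $\xi(m)$, which means $\hat B_a\ge\hat B_b$. Consequently
$$\int|\hat B_a-\hat B_b|\,|d\xi|=|(\hat f_a-f)(\xi(b))|\le|f(\xi(a))-f(\xi(b))|.\tag{20}$$
Lemma 9 now gives the upper Lipschitz bounds. Here we use that the $L^1$ distance between monotone functions is the area between their graphs, so it can be computed from their inverses.

Next, $(\hat\theta_a)_\mu\ge(\hat\theta_b)_\mu$. If $a<m$, comparison in (16) gives $\hat\pi_a\le\hat\pi_b$ and then $\hat r_a\ge\hat r_b$, which proves this. If $a>m$, it follows from Proposition 6 by letting $\varepsilon\to0$ in (19). Therefore
$$|\mathcal A_m(a)|-|\mathcal A_m(b)|\ge\Big|\int_a^b(\hat\theta_a)_\mu\,d\mu\Big|,$$
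and Lemma 7 gives the lower Lipschitz bound.

Letting $\varepsilon\to0$ in (8) shows that $\mathcal A_m(a)\to-\infty$ as $a\to\infty$. Finally, (20) with $a=0$, Lemma 9 and monotone convergence give $\mathcal A_m(b)\to\mathcal A_m(0)$ as $b\downarrow0$. ∎

### Proof of Theorem B, parts 1–3

*Uniform bounds.* If the two increments have the same sign, each is at most $|D|$ in absolute value. Otherwise $\mu_*$ lies between $\mu_-$ and $\mu_+$, and (15) bounds them. Lemma 1 now bounds $\mu$, $\pi$ and $\theta$. On each half, $\theta$ is monotone and $\mu$ has at most two monotone pieces, which bounds the variations. Also $\varepsilon\int q^2\,d\zeta=\int C|p-\pi|\,|d\theta|\le K$ by (17).

*The case $D<D_{\rm vac}$.* By (19), Lemma 10 and the intermediate value theorem, the matching conditions hold with $\pi_*=p(a^\varepsilon)$ for some $a^\varepsilon=a^0+O(\sqrt\varepsilon)$. By uniqueness this gives the profile. In particular its junction is regular and $\mu^\varepsilon\ge\min(a^\varepsilon,\mu_-,\mu_+)$.

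Compare each half with the fan $(a^\varepsilon,\mu_\pm)$, whose density we denote by $\hat\mu(\zeta)$. By (19), the densities differ by $O(\sqrt\varepsilon)$ in $L^1(d\zeta)$. The rapidities differ pointwise by at most
$$K|\mu^\varepsilon-\hat\mu|+|(\theta-\hat\theta)(\hat\mu)|,$$
where $\theta$ is regarded as a function of the density. The last term is $O(\sqrt\varepsilon)$ and vanishes outside a fixed bounded interval. The junction lies within $O(\sqrt\varepsilon)$ of its limiting position, and Lemma 10 lets us replace $a^\varepsilon$ by $a^0$. This proves the rate.

*Sharpness.* Choose $p$ satisfying (H) with $p=\mu/(1+\mu)$ on $[0,2]$. Take $\mu_\pm=1$ and $D>0$. Then $D_{\rm vac}=\infty$ and $f(\xi)=\xi$ on the relevant interval, so each fan is a single jump.

Here $g=-\varepsilon qwC$, while (18) and Lemma 8 give $|g|\le K\sqrt\varepsilon$. Thus $|q|\le K/\sqrt\varepsilon$. Since $\theta^0$ is piecewise constant with a nonzero jump, $\|\theta^\varepsilon-\theta^0\|_{L^1}\ge\sqrt\varepsilon/K$.

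*The case $D\ge D_{\rm vac}$.* For each $a>0$ we have $\mathcal A_{\mu_-}(a)+\mathcal A_{\mu_+}(a)<D$. By (19) and monotonicity, $\pi_*<p(a)$ for small $\varepsilon$. If $\pi_*<0$, Lemma 2 gives $\mu_*<\varepsilon$. Hence $\mu_*\to0$, and $q>0$ on both halves.

On $[\zeta_*,\zeta_0]$ we have $\mu\le\mu_*$. Beyond $\zeta_0$, the effective pressure increases, so $\pi\ge-\mu_*$. Fix a small $\delta>0$. For small $\varepsilon$, it follows that $w\ge\delta/2$ wherever $\mu\ge\delta$.

Lemma 8 and (20) give $B\to\hat B_0$ in $L^1(\delta,m)$, where $\hat B_0$ belongs to the fan $(0,m)$. By Lemma 9, $\zeta\to\hat\zeta$ in $L^1(\delta,m)$ and $\theta\to\hat\theta$ uniformly on $[\delta,m]$. Hence
$$\max(\mu^\varepsilon,\delta)-\max(\mu^0,\delta)\to0\quad\text{in }L^1(\mathbb R),$$
and $\theta^\varepsilon\to\theta^0$ locally in measure on $\{\mu^0>\delta\}$. Letting $\delta\to0$, and using the uniform bounds and (7), we obtain the convergence in part 2.

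In both cases the stress tensors converge in $L^1_{\rm loc}$, and $\varepsilon U'\to0$ in $L^1$. So the limit solves the Euler equations. It equals the Riemann data for large $|\zeta|$, which gives the initial trace. ∎

## 6. Admissibility: proof of Theorem B, part 4

By Lemma 7, a jump joins two contact densities: $\mu_1$, on the side of $m$, and $\mu_2$. Let $\ell$ be the chord of $f$ between $\xi(\mu_1)$ and $\xi(\mu_2)$, and now put $\varsigma=\operatorname{sgn}(\mu_2-\mu_1)$. By construction,
$$\varsigma(f-\ell)\le0\quad\text{between }\xi(\mu_1)\text{ and }\xi(\mu_2).\tag{21}$$

Work in the rest frame of the jump, reflected if necessary so that state 1 enters from the left. Write
$$W=(E,M)=(T^{00},T^{01}),\qquad \mathbf F=(M,\Sigma)=(T^{01},T^{11}),\qquad u=\tanh\theta.$$
Then
$$E-\Sigma=\xi,\qquad E\Sigma-M^2=f(\xi),\qquad M=u(E+p),\qquad\Sigma=uM+p.$$
On the cone $E>|M|$, the density is determined by $(E-\mu)(E+p(\mu))=M^2$. The left side decreases in $\mu$ and increases in $E$.

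Let $(A,B)$, with $A>0$, be the common flux of the two states. The identities above give
$$(E+B)(\Sigma-B)=f(\xi)-\ell(\xi)+M^2-A^2,\qquad\ell(\xi)=B\xi+B^2-A^2.\tag{22}$$

**Liu's condition.** For any jump from state 1, the squared speed relative to that state is $(B-p(\mu_1))/(B+\mu_1)$. This increases with the chord slope $B$. By (21), no intermediate density gives a larger chord slope than $\mu_2$. This is Liu's condition [L].

**Convex entropies.** Let $(\eta,\mathcal Q)$ be a $C^2$ entropy pair with $\eta$ convex in $W$. By Volpert's chain rule for BV functions [V], entropy is produced only at jumps.

Convexity is preserved by a boost of speed $\beta$. Indeed, the new Hessian form is a positive multiple of $D^2\eta(\cdot,(\mathrm{Id}-\beta D\mathbf F)\,\cdot)$. The eigenvectors of $D\mathbf F$ are $D^2\eta$-orthogonal, and its eigenvalues lie in $(-1,1)$. It therefore suffices to prove $\mathcal Q(W_2)\le\mathcal Q(W_1)$ in the rest frame.

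On the segment $M=A$ from $W_1$ to $W_2$, (21) and (22) give $\varsigma(\Sigma-B)\le0$. The derivative $\mathcal Q_E=\eta_M\Sigma_E$ vanishes almost everywhere on $\{\Sigma=B\}$. Treating each complementary interval separately, we may assume that the inequality is strict between $E_1$ and $E_2$.

Put $p_1=p(\mu_1)$. On the line $M=A+u_1(E-E_1)=u_1(E+p_1)$,
$$(E-\mu_1)(E+p_1)-M^2=(E+p_1)(1-u_1^2)(E-E_1).$$
So $\mu-\mu_1$ has the sign of $E-E_1$ on this line. The same is then true of
$$\Sigma-B-u_1^2(E-E_1)=(p-p_1)(1-uu_1).$$

Consider the equation
$$Z_E=\Sigma\big(E,A+\varsigma\sqrt{2Z}\big)-B,\qquad Z(E_2)=0,$$
integrated from $E_2$ toward $E_1$. The two sign conditions say that $0$ and $u_1^2(E-E_1)^2/2$ are lower and upper barriers. The corresponding triangle of states lies in $E>|M|$. Peano's theorem gives a solution between the barriers. It is positive in the interior, since at an interior zero we would have $Z_E=0$ and hence $\Sigma=B$.

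The path $M=A+\varsigma\sqrt{2Z}$ joins $W_1$ to $W_2$ and satisfies $\mathbf F-\mathbf F(W_1)=(M-A)W_E$. Along it,
$$d\big[\mathcal Q-D\eta\,(\mathbf F-\mathbf F(W_1))\big]=-D^2\eta(W_E,W_E)\,(M-A)\,dE\le0.$$
Hence $\mathcal Q(W_2)\le\mathcal Q(W_1)$. ∎
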